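\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dual}{^{\vee}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
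\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title[Moduli schemes of complex supermanifolds]{Every weighted cone is a moduli scheme of complex supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact complex manifold $M$ and a holomorphic vector bundle $E$, we study the moduli problem of Green and Onishchik for marked complex supermanifolds with split model $(M,\Lambda E)$. When the marked split model has no nontrivial automorphisms, the moduli functor is represented by a weighted affine cone. We solve the inverse problem: every weighted affine cone over $\CC$ occurs, with its scheme structure and its weights, and $M$ can be chosen to be a projective threefold. It follows that every projective scheme is the moduli space of the non-split supermanifolds with some fixed split model, and that the first nontrivial Kuranishi equation can have any degree $d\geq2$. In particular, the dg Lie algebra governing the splitting problem need not be formal. The proof uses an approximation of the classifying stacks of certain non-reductive groups by smooth projective surfaces.
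\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{Batchelor}, Batchelor proved that every smooth supermanifold is split, i.e.\ its structure sheaf is the exterior algebra of a vector bundle. Soon afterwards, Green \cite{Green} showed that this fails in the holomorphic category. He classified the complex supermanifolds with a given split model $(M,\Lambda E)$, also called the retract, by means of a nonabelian cohomology set. The obstructions to building a supermanifold order by order were studied by Eastwood--LeBrun \cite{EL} and Bettadapura \cite{Bettadapura}, while the obstructions to splitting one are the basis of Donagi--Witten's work on supermoduli space \cite{DW}.

For compact $M$, Onishchik \cite{On98,On99} parametrized Green's cohomology set by a finite-dimensional affine variety, analogous to the Kuranishi space of a complex manifold. Recently, Corr\^ea and Noja \cite{CN} described this moduli problem by a filtered dg Lie algebra. Homotopy transfer produces a minimal $L_\infty$ algebra, whose brackets are the equations of the moduli space. These equations are weighted homogeneous, because one can rescale the odd coordinates. This leads to the inverse problem: \emph{which weighted cones are moduli spaces of supermanifolds?}

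Little has been known about this problem. If $M$ is a curve, there are no equations. The closest earlier result is due to Corr\^ea and Noja \cite{CN}, who exhibited a nonlinear Kuranishi relation; it is quadratic, and occurs in odd rank four over an abelian surface. To our knowledge, it was not known whether the brackets of arity greater than two can give essential equations. In the present paper, we show that weighted homogeneity is the only restriction. The result is in the spirit of Vakil's ``Murphy's law'' \cite{Vakil}, but it prescribes the whole moduli scheme rather than a singularity up to smooth factors, and it allows arbitrary complex coefficients.

Our geometric tool concerns a linear algebraic group $K$. A principal $K$-bundle on a variety $Y$ assigns to each $K$-module $V$ a vector bundle $V_Y$ and characteristic maps $\chi^i:H^i(K,V)\to H^i(Y,V_Y)$.

\begin{trivlist}
\item {\bf Theorem A.}
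{\it Let $K=(H\times\Gm)\ltimes U$, where $H$ is finite, $U$ is unipotent, and $\Gm$ acts on the Lie algebra of $U$ with positive weights. For each finite set $\cV$ of $K$-modules, there is a principal $K$-bundle on a smooth connected projective surface $Y$ such that, for all $V\in\cV$,
\begin{enumerate}
\item[(i)] $\chi^0$ and $\chi^1$ are bijective, and $\chi^2$ is injective;
\item[(ii)] $H^0(Y,T_Y\otimes V_Y)=0$.
\end{enumerate}}
\end{trivlist}

The method of cutting a quotient by general hypersurfaces goes back to Godeaux and Serre \cite{Serre58} for finite groups; see Antieau--Bhatt--Mathew \cite{ABM} for reductive groups. The idea that a positive grading of $U$ yields projective quotients comes from the work of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}. We give a direct proof of Theorem~A in Appendix~\ref{sec:approx}.

Before stating the main theorem, we recall the moduli functor. Let $\fn_k$ be the sheaf of derivations of $\Lambda E$ of degree $2k$, and let $\fn=\bigoplus_{k\geq1}\fn_k$. For a commutative $\CC$-algebra $R$, the set
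$$
\cM(R)=H^1\big(M,\exp(\fn\otimes R)\big)
$$
classifies the $R$-families of supermanifolds together with an identification of their retract with $(M,\Lambda E)$. The grading of $\fn$ defines an action of $\Gm$ on $\cM$. The condition $H^0(M,\fn)=0$ says that the marked split model has no nontrivial automorphisms. By a \emph{weighted cone} we mean a scheme $\Spec A$ with its $\Gm$-action, where $A=\bigoplus_{k\geq0}A_k$ is a finitely generated commutative graded algebra with $A_0=\CC$.

\begin{trivlist}
\item {\bf Theorem B.}
{\it For a $\CC$-scheme $X$ with a $\Gm$-action, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a weighted cone.
\item[(ii)] $X$ represents $\cM$, equivariantly, for some compact complex manifold $M$ and some holomorphic vector bundle $E$ with $H^0(M,\fn)=0$.
\end{enumerate}
If $X$ is defined by generators and relations of weights at most $n$, where $n\geq1$, then one can take $M$ to be a smooth projective threefold and $E$ to have rank $5n+3$.}
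\end{trivlist}

The substance of Theorem~B is the implication (i)$\Rightarrow$(ii). We first write $\Spec A$ as a scheme of equivariant homomorphisms between two nilpotent Lie algebras, and hence as a nonabelian cohomology set of a group $K$. Theorem~A transports this set to a surface. We then take the product with a curve and twist by flat bundles, in such a way that all unwanted derivations of $\Lambda E$ lose their cohomology in degrees $0$ and $1$.

We give three applications in Section~\ref{sec:applications}. Every projective scheme is the moduli space of the non-split supermanifolds with some fixed retract. For every $d\geq2$, there is a retract whose only Kuranishi equation is $z^d=0$. Finally, the first-order transition data which can be completed to an atlas may form any constructible cone.

\subsection*{Notations and conventions}
We work over $\CC$, and $R$ denotes a commutative $\CC$-algebra. Vector bundles are identified with their sheaves of sections. On projective varieties we identify algebraic and analytic coherent cohomology.

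If $\mathfrak a=\bigoplus_{k\geq1}\mathfrak a_k$ is a graded Lie algebra with finitely many nonzero components, we write $\mathfrak a_{\leq j}$ for its quotient by $\bigoplus_{k>j}\mathfrak a_k$, and $\exp(\mathfrak a)$ for the group defined by the Baker--Campbell--Hausdorff formula. The gradings of such Lie algebras, and of $A$, carry no signs.

A module over a linear algebraic group $K$ is a finite-dimensional rational representation, unless stated otherwise, and $H^i(K,V)$ is computed with regular cochains. If a principal $K$-bundle on $Y$ has transition functions $g_{\alpha\beta}$, then $\chi^i$ sends the class of a cocycle $c$ to the class of the \v Cech cocycle $c(g_{\alpha_0\alpha_1},\dots,g_{\alpha_{i-1}\alpha_i})$. Equivalently, $\chi^i$ is the pullback along the classifying map $Y\to BK$.

\section{Preliminaries}

\subsection{Supermanifolds with a fixed retract}

Let $E$ be a holomorphic vector bundle on a compact complex manifold $M$. A \textbf{marked supermanifold} with retract $(M,\Lambda E)$ is a sheaf $\cO$ of superalgebras on $M$, locally isomorphic to $\Lambda E$, together with an isomorphism of graded algebras $\operatorname{gr}\cO\cong\Lambda E$. Here $\cO$ is filtered by the powers of the ideal generated by its odd sections.

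For $k\geq1$, let $\fn_k$ be the sheaf of $\CC$-linear derivations of $\Lambda E$ which raise the exterior degree by $2k$. Restricting a derivation to $\cO_M$ gives the exact sequence
\begin{equation}\label{eq:nk}
0\to E\dual\otimes\Lambda^{2k+1}E\to\fn_k\to T_M\otimes\Lambda^{2k}E\to0 .
\end{equation}
The sheaf of automorphisms of the marked supermanifold $\Lambda E$ is $\exp(\fn)$, where $\fn=\bigoplus_{k\geq1}\fn_k$.

\begin{theorem}[\cite{Green}]\label{thm:Green}
The isomorphism classes of marked supermanifolds with retract $(M,\Lambda E)$ correspond bijectively to the elements of $H^1(M,\exp(\fn))$. Two of them are isomorphic as supermanifolds, by an isomorphism inducing the identity of $M$, if and only if they lie in the same $\Aut(E)$-orbit. The split supermanifold corresponds to the base point.
\end{theorem}

We consider the functors
$$
\cM(R)=H^1\big(M,\exp(\fn\otimes R)\big),\qquad
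\cM_j(R)=H^1\big(M,\exp(\fn_{\leq j}\otimes R)\big).
$$
An element of $\cM_j(\CC)$ is a system of transition functions which satisfies the cocycle condition up to terms raising the exterior degree by more than $2j$. We have $\cM_1(\CC)=H^1(M,\fn_1)$, and $\cM_j=\cM$ for large $j$. We let $t\in\Gm$ act on $\fn_k$ by $t^k$, and thereby on $\cM_j$. Since $M$ is compact, $H^i(M,\fn_k\otimes R)=H^i(M,\fn_k)\otimes R$.

\subsection{Obstruction towers}

We will compare nonabelian cohomology sets by the usual induction on central extensions, as in Goldman--Millson \cite{GM}.

\begin{definition}
An \textbf{obstruction tower} is a sequence of maps of sets $\cdots\to X_1\to X_0=\{\ast\}$, together with the following data for each $j\geq1$:
\begin{itemize}
\item a free action of an abelian group $T_j$ on $X_j$, whose orbits are the nonempty fibers of $X_j\to X_{j-1}$;
\item a map $o_j$ from $X_{j-1}$ to an abelian group $O_j$, such that $o_j^{-1}(0)$ is the image of $X_j$.
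\end{itemize}
A morphism of obstruction towers consists of maps $X_j\to X_j'$ and homomorphisms $T_j\to T_j'$, $O_j\to O_j'$ compatible with this structure.
\end{definition}

\begin{lemma}\label{lem:tower}
Suppose that a morphism of obstruction towers is bijective on every $T_j$ and injective on every $O_j$. Then it is bijective on every $X_j$.
\end{lemma}

\begin{proof}
Assume that $X_{j-1}\to X_{j-1}'$ is bijective, and let $x\in X_{j-1}$ have image $x'$. Since $O_j\to O_j'$ is injective, the fiber over $x$ is nonempty if and only if the fiber over $x'$ is. In that case both fibers are torsors under $T_j\cong T_j'$, so the map between them is bijective.
\end{proof}

\begin{example}\label{ex:sheaf}
If $H^0(M,\fn)=0$, the sets $\cM_j(R)$ form an obstruction tower, natural in $R$, with
$$
T_j=H^1(M,\fn_j)\otimes R,\qquad O_j=H^2(M,\fn_j)\otimes R .
$$
The action and the map $o_j$ come from the cohomology sequence \cite{Giraud} of the central extension
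$$
1\to\fn_j\otimes R\to\exp(\fn_{\leq j}\otimes R)\to\exp(\fn_{\leq j-1}\otimes R)\to1 .
$$
The stabilizer of the class of a cocycle is a quotient of the group of global sections of $\exp(\fn_{\leq j-1}\otimes R)$ twisted by that cocycle. Conjugation is trivial on the graded pieces, so the twisted sheaf is still an iterated extension of the sheaves $\fn_k\otimes R$. It therefore has no nontrivial sections, and the action is free.
\end{example}

\begin{example}\label{ex:group}
Let a linear algebraic group $K$ act by graded automorphisms on a finite-dimensional Lie algebra $\fg=\bigoplus_{k\geq1}\fg_k$, and assume $\fg^K=0$. Let $H^1(K,\exp(\fg_{\leq j}\otimes R))$ be the set of regular maps $c:K\to\exp(\fg_{\leq j}\otimes R)$ satisfying $c(gg')=c(g)\cdot g(c(g'))$, modulo the equivalence $c(g)\sim b^{-1}c(g)\,g(b)$. For the same reasons as above, these sets form an obstruction tower with
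$$
T_j=H^1(K,\fg_j)\otimes R,\qquad O_j=H^2(K,\fg_j)\otimes R .
$$
\end{example}

\subsection{The moduli scheme}

The next proposition is the implication (ii)$\Rightarrow$(i) of Theorem~B. It is a functorial form of the Kuranishi descriptions in \cite{On98,CN}, and we include a proof to fix the scheme structure.

\begin{proposition}\label{prop:represent}
If $H^0(M,\fn)=0$, then each $\cM_j$ is equivariantly represented by a weighted cone.
\end{proposition}

\begin{proof}
By induction on $j$, we construct a weighted cone $\Spec B$ and a class
$$
\xi\in H^1\Big(M,\exp\Big(\bigoplus_{k\leq j}\fn_k\otimes B_k\Big)\Big)
$$
whose image in $\cM_j(B)$ is universal. Equivariance then follows, since the actions of $\Gm$ through $\fn$ and through $B$ agree on $\xi$. For $j=0$, take $B=\CC$.

Suppose that $(B,\xi)$ has been constructed for $j-1$. The obstruction to lifting $\xi$ to level $j$ lies in $H^2(M,\fn_j)\otimes B_j$. Let $B'$ be the quotient of $B$ by the ideal generated by its components, and choose a lift $\xi'$ over $B'$. By Example~\ref{ex:sheaf}, a point $f:B\to R$ of $\cM_{j-1}$ lifts to $\cM_j(R)$ if and only if $f$ factors through $B'$. Each lift is then obtained from $f(\xi')$ by a unique element of $H^1(M,\fn_j)\otimes R$. Hence $\cM_j$ is represented by $B'\otimes\Sym\big(H^1(M,\fn_j)\dual\big)$, where the finitely many new generators have weight $j$. The universal class is the translate of $\xi'$ by the tautological element of $H^1(M,\fn_j)\otimes H^1(M,\fn_j)\dual$.
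\end{proof}

\section{Retract associated with a graded algebra}\label{sec:retract}

Let $\Spec A$ be a weighted cone. We fix a presentation of $A$ by finitely many homogeneous generators and relations of positive weights, all at most $n$, where $n\geq1$. Let $A^{(j)}$ be the algebra presented by those generators and relations whose weight is at most $j$. Thus $A^{(j)}\to A$ is bijective in weights at most $j$, and $A^{(j)}=A$ for $j\geq n$.

\subsection{The group $K$}

Let $H=\mathfrak A_5\times\mathfrak S_{2n+1}$ be the product of an alternating and a symmetric group, and let $K_0=H\times\Gm$. We use two $K_0$-modules, both of $\Gm$-weight one:
\begin{itemize}
\item $V_1=\CC^3$, on which $\mathfrak A_5$ acts by the rotations of the icosahedron;
\item $V_2$, the standard representation of $\mathfrak S_{2n+1}$, of dimension $2n$.
\end{itemize}
The $\mathfrak A_5$-module $\End V_1$ is the sum of three irreducible modules of dimensions $1$, $3$ and $5$, the second of which is $\mathfrak{so}_3$. The exterior powers $\Lambda^pV_2$, $0\leq p\leq2n$, are irreducible \cite[Proposition~3.12]{FH}.

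Since the even part of $\Lambda V_2$ is commutative, we have graded Lie algebras $\fs\subset\fg$ with components
$$
\fs_k=\mathfrak{so}_3\otimes\Lambda^{2k}V_2,\qquad
\fg_k=\End V_1\otimes\Lambda^{2k}V_2,\qquad k\geq1 .
$$
These components have $\Gm$-weight $2k$, and they vanish for $k>n$. We will use two properties.
\begin{enumerate}
\item[(a)] For $1\leq k\leq n$, the $K_0$-module $\fs_k$ is irreducible and occurs exactly once in $\fg$.
\item[(b)] For $k+l\leq n$, we have $[\fs_k,\fs_l]=\fs_{k+l}\neq0$.
\end{enumerate}

Consider the nilpotent Lie algebra
$$
\fu=\bigoplus_{k=1}^n\fs_k\otimes A_k,\qquad
[s\otimes a,s'\otimes a']=[s,s']\otimes aa',
$$
on which $K_0$ acts through the factors $\fs_k$. Let $U=\exp(\fu)$ and
$$
K=K_0\ltimes U .
$$
This group satisfies the hypothesis of Theorem~A. We regard $V_1$, $V_2$ and $\fg$ as $K$-modules on which $U$ acts trivially. Note that $\fg^{K_0}=0$.

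\begin{proposition}\label{prop:algebraic}
There are bijections
$$
H^1\big(K,\exp(\fg_{\leq j}\otimes R)\big)\cong\Hom_{\mathrm{alg}}(A^{(j)},R),
$$
natural in $R$ and compatible as $j$ varies. Multiplying each $\fg_k$ by $t^k$ corresponds to the action of $t\in\Gm$ on $\Spec A^{(j)}$.
\end{proposition}

\begin{proof}
We may assume $j\leq n$. Write $G=\exp(\fg_{\leq j}\otimes R)$. Since $K_0$ is linearly reductive, $H^1(K_0,\fg_k)=0$ for all $k$, and so $H^1(K_0,G)$ is a point by Example~\ref{ex:group}. Hence each class in $H^1(K,G)$ contains a cocycle $c$ which is trivial on $K_0$. This cocycle is unique, because $G^{K_0}=1$. As $U$ acts trivially on $G$, restriction to $U$ identifies such cocycles with the $K_0$-equivariant regular homomorphisms $U\to G$. These in turn are the $K_0$-equivariant Lie algebra homomorphisms
$$
\Phi:\fu\to\fg_{\leq j}\otimes R .
$$

By (a) and Schur's lemma, a $K_0$-equivariant linear map $\Phi$ vanishes on $\fs_k\otimes A_k$ for $k>j$, and for $k\leq j$ it has the form
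$$
\Phi(s\otimes a)=s\otimes\varphi_k(a)
$$
for a unique linear map $\varphi_k:A_k\to R$. By (b), $\Phi$ preserves brackets if and only if
\begin{equation}\label{eq:mult}
\varphi_{k+l}(aa')=\varphi_k(a)\varphi_l(a'),\qquad a\in A_k,\ a'\in A_l,\ k+l\leq j .
\end{equation}
An algebra homomorphism $A^{(j)}\to R$ restricts to a solution of \eqref{eq:mult}. Conversely, given a solution, send each generator $z$ of weight $k\leq j$ to $\varphi_k(z)$. By \eqref{eq:mult}, a homogeneous polynomial $f$ of weight $k\leq j$ in the generators is then sent to $\varphi_k([f])$, where $[f]$ is its class in $A_k$. In particular the relations of $A^{(j)}$ are sent to zero. The two constructions are mutually inverse, and the remaining assertions are clear from the formula for $\Phi$.
\end{proof}

\subsection{Flat bundles on a curve}

Let $C$ be a smooth projective curve of genus two. We identify a unitary representation of
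$$
\pi_1(C)=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]=1\rangle
$$
with its flat vector bundle $\cA$. The holomorphic sections of $\cA$ are the invariant vectors. Moreover, $\cA$ is semistable of degree zero, so that
\begin{equation}\label{eq:TC}
H^0(C,T_C\otimes\cA)=0 .
\end{equation}

Let $m=n+1$, and let $x,y\in\mathrm U(m)$ be the clock and shift matrices, which satisfy $xy=e^{2\pi i/m}yx$ and generate a finite irreducible group. The assignment
$$
a_1\mapsto x,\qquad b_1\mapsto y,\qquad a_2\mapsto y,\qquad b_2\mapsto x
$$
defines an irreducible flat bundle $F$ of rank $m$ with finite monodromy. The line spanned by the matrix $x$ is stable under conjugation by $\pi_1(C)$, which acts on it by a character $\omega^{-1}$ of order $m$. Thus $x$ defines a flat isomorphism
$$
u:F\to F\otimes\omega .
$$
By Schur's lemma, $u^k$ spans the invariants of $\End F\otimes\omega^k$. Therefore
\begin{equation}\label{eq:EndF}
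\End F\otimes\omega^k=\cO_C\cdot u^k\oplus F_k',\qquad H^0(C,F_k')=0,
\end{equation}
for a flat bundle $F_k'$.

The abelianization of $\pi_1(C)$ is free. Hence we can choose a character $\eta$ with $\eta^2=\omega$, and a unitary character $\psi$ of infinite order. We have
\begin{gather}
H^0(C,\omega^k)=0\qquad\text{for }1\leq k\leq n,\label{eq:omega}\\
H^0(C,\cA\otimes\psi^e)=0\qquad\text{if $e\neq0$ and $\cA$ has finite monodromy.}\label{eq:psi}
\end{gather}
For \eqref{eq:psi}, observe that $\psi^e$ is nontrivial on every subgroup of finite index.

\subsection{The retract and its derivations}

Let $\cV$ be the set of tensor products of at most $5n+4$ factors chosen from $V_1$, $V_2$, $V_1\dual$ and $V_2\dual$. Let $Y$ be a surface with a principal $K$-bundle provided by Theorem~A for this set. The conclusions of Theorem~A pass to direct summands, so they also hold for the modules $\fg_k$. We define
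$$
M=C\times Y,\qquad E=E_1\oplus E_2,\qquad
E_1=(F\otimes\psi)\boxtimes(V_1)_Y,\qquad E_2=\eta\boxtimes(V_2)_Y .
$$
The rank of $E$ is $3(n+1)+2n=5n+3$.

Let $\fg_M$ be the pullback to $M$ of the bundle of Lie algebras $\fg_Y$. We have
\begin{equation}\label{eq:essential}
E_1\dual\otimes E_1\otimes\Lambda^{2k}E_2=(\End F\otimes\omega^k)\boxtimes(\fg_k)_Y .
\end{equation}
For a local section $g$ of $(\fg_k)_M$, let $\iota(g)$ be the derivation of $\Lambda E$ which vanishes on $\cO_M$ and on $E_2$, and whose restriction to $E_1$ is
$$
u^k\otimes g:E_1\to E_1\otimes\Lambda^{2k}E_2 .
$$
These derivations are $\Lambda E_2$-linear and preserve $E_1\otimes\Lambda^{\mathrm{even}}E_2$, where they compose according to the product of $\End E_1\otimes\Lambda^{\mathrm{even}}E_2$. Since $u^ku^l=u^{k+l}$, the map
$$
\iota:\fg_M\to\fn
$$
is an injective homomorphism of sheaves of graded Lie algebras.

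\begin{lemma}\label{lem:coker}
For every $k\geq1$, the cokernel of $\iota:(\fg_k)_M\to\fn_k$ has no cohomology in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
Call a bundle on $M$ \emph{negligible} if it is a direct summand of a bundle $\cA\boxtimes\cB$ with $H^0(C,\cA)=0$ and $H^0(Y,\cB)=0$. By the K\"unneth formula, a negligible bundle has no cohomology in degrees $0$ and $1$.

Since $T_M=T_C\oplus T_Y$, the two outer terms of \eqref{eq:nk} are direct sums of bundles
$$
N\otimes\Lambda^pE_1\otimes\Lambda^qE_2,
$$
where either $N\in\{E_1\dual,E_2\dual\}$ and $p+q=2k+1$, or $N\in\{T_C,T_Y\}$ and $p+q=2k$. Consider such a bundle, and assume that it is nonzero, so that $q\leq2n$ and $p+q\leq5n+3$. It is a direct summand of
$$
N\otimes E_1^{\otimes p}\otimes E_2^{\otimes q}=\cA\boxtimes\cB .
$$
Here $\cB$ is $V_Y$ or $T_Y\otimes V_Y$ for a module $V\in\cV$ of $\Gm$-weight $2k$. As $V^K=0$, Theorem~A gives $H^0(Y,\cB)=0$. For the factor $\cA$, there are four cases.
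\begin{enumerate}
\item If $N=T_C$, then $H^0(C,\cA)=0$ by \eqref{eq:TC}.
\item If $N\in\{E_2\dual,T_Y\}$ and $p\neq0$, or if $N=E_1\dual$ and $p\neq1$, then $\cA$ is the product of a bundle with finite monodromy and a nonzero power of $\psi$. Thus $H^0(C,\cA)=0$ by \eqref{eq:psi}.
\item If $N\in\{E_2\dual,T_Y\}$ and $p=0$, then $\cA=\eta^{2k}=\omega^k$ and $2k\leq q\leq2n$. Thus $H^0(C,\cA)=0$ by \eqref{eq:omega}.
\item If $N=E_1\dual$ and $p=1$, the bundle under consideration is \eqref{eq:essential}.
\end{enumerate}
In the first three cases the bundle is negligible. In the last case it contains the image of $\iota$, and by \eqref{eq:EndF} the quotient is the negligible bundle $F_k'\boxtimes(\fg_k)_Y$. Hence the cokernel of $\iota$ is an extension of direct sums of negligible bundles.
\end{proof}

\begin{proposition}\label{prop:linear}
For every $k\geq1$, the composition
$$
H^i(K,\fg_k)\xrightarrow{\ \chi^i\ }H^i\big(Y,(\fg_k)_Y\big)\longrightarrow H^i\big(M,(\fg_k)_M\big)\xrightarrow{\ \iota\ }H^i(M,\fn_k)
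$$
is bijective for $i=0,1$ and injective for $i=2$. In particular, $H^0(M,\fn)=0$.
\end{proposition}

\begin{proof}
Each of the three maps has the stated property. For the first, this is Theorem~A. For the second, it follows from the K\"unneth formula, because $H^0(Y,(\fg_k)_Y)=\fg_k^K=0$. For the third, it follows from Lemma~\ref{lem:coker}.
\end{proof}

\section{Realization of weighted cones}

We keep the notations of Section~\ref{sec:retract}. The following theorem, together with Proposition~\ref{prop:represent}, proves Theorem~B.

\begin{theorem}\label{thm:main}
For the retract $(M,\Lambda E)$ associated with $A$, we have $H^0(M,\fn)=0$, and there are $\Gm$-equivariant isomorphisms
$$
\cM_j\cong\Spec A^{(j)},\qquad j\geq1,
$$
compatible as $j$ varies. In particular, $\cM\cong\Spec A$. Furthermore, $\Aut(E)=\CC^\times\times\CC^\times$, and an element $(s_1,s_2)$ of this group acts on $\cM$ as $s_2^2\in\Gm$.
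\end{theorem}

\subsection{Comparison of the two towers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:linear}, $H^0(M,\fn)=0$, so the sets $\cM_j(R)$ form an obstruction tower. Pull back the principal $K$-bundle to $M$, and let $g_{\alpha\beta}$ be its transition functions on a trivializing open cover. For a cocycle $c:K\to\exp(\fg_{\leq j}\otimes R)$, let $\gamma_{\alpha\beta}$ be the section of $\exp((\fg_{\leq j})_M\otimes R)$ which is given by $c(g_{\alpha\beta})$ in the trivialization $\alpha$. The identity
$$
c(g_{\alpha\beta})\cdot g_{\alpha\beta}\big(c(g_{\beta\delta})\big)=c(g_{\alpha\delta})
$$
says that $(\gamma_{\alpha\beta})$ is a \v Cech cocycle. Applying $\iota$, we obtain maps
\begin{equation}\label{eq:compare}
H^1\big(K,\exp(\fg_{\leq j}\otimes R)\big)\to\cM_j(R),
\end{equation}
which are natural in $R$ and commute with the rescaling of the graded components.

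In both towers, $T_j$ acts by multiplication with central cocycles, and $o_j$ is obtained by lifting a cocycle to a cochain and taking its failure to be a cocycle. Both operations commute with the substitution of $g_{\alpha\beta}$ and with $\iota$. Thus the maps \eqref{eq:compare} form a morphism of obstruction towers, which is given on $T_j$ and $O_j$ by the maps of Proposition~\ref{prop:linear} tensored with $R$. By Lemma~\ref{lem:tower}, the maps \eqref{eq:compare} are bijective. Proposition~\ref{prop:algebraic} now gives $\cM_j\cong\Spec A^{(j)}$.

It remains to determine $\Aut(E)$. By \eqref{eq:psi}, there are no nonzero homomorphisms between $E_1$ and $E_2$ in either direction. By the K\"unneth formula, Theorem~A and Schur's lemma,
$$
H^0(M,\End E_1)=H^0(C,\End F)\otimes(\End V_1)^K=\CC,\qquad
H^0(M,\End E_2)=(\End V_2)^K=\CC .
$$
Hence an automorphism of $E$ multiplies $E_1$ and $E_2$ by scalars $s_1$ and $s_2$. It acts on the bundle \eqref{eq:essential} by $s_2^{2k}$. Since \eqref{eq:compare} is surjective, it acts on $\cM$ as $s_2^2$.
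\end{proof}

\begin{remark}
If $M$ is a curve, the groups $H^2(M,\fn_k)$ vanish, and the proof of Proposition~\ref{prop:represent} produces only affine spaces. Thus the dimension of $M$ in Theorem~B cannot be lowered to one. We do not know whether it can be lowered to two.
\end{remark}

\subsection{Applications}\label{sec:applications}

\subsubsection{Projective schemes}

Forgetting the marking amounts to dividing $\cM$ by $\Aut(E)$.

\begin{corollary}
Let $X$ be a projective scheme over $\CC$. There is a retract $(M,\Lambda E)$ over a projective threefold such that the quotient by $\Aut(E)$ of the complement of the split point in $\cM$ is isomorphic to $X$. In particular, the closed points of $X$ correspond bijectively to the non-split supermanifolds with this retract, up to isomorphisms inducing the identity of $M$.
\end{corollary}

\begin{proof}
Write $X=\Proj A$ with $A$ generated in weight one, and apply Theorem~\ref{thm:main}. The split point is the vertex of $\Spec A$, and $\Aut(E)$ acts through a surjection onto $\Gm$. The last assertion follows from Theorem~\ref{thm:Green}.
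\end{proof}

Consequently, every singularity of finite type over $\CC$ occurs in a moduli space of supermanifolds, and the number of non-split supermanifolds with a given retract can be any nonnegative integer.

\subsubsection{Higher brackets}

Let $L=\Omega^{0,\bullet}(M,\fn)$ be the Dolbeault dg Lie algebra of \cite{CN}. A contraction of $L$ onto $H^\bullet(L)=H^\bullet(M,\fn)$ yields, by the homological perturbation lemma, a minimal $L_\infty$ structure $(\ell_i)_{i\geq2}$ on $H^\bullet(L)$. Assume $H^0(L)=0$, and let $B$ be a local Artin algebra with residue field $\CC$ and maximal ideal $\fm$. It is standard \cite{Manetti,CN} that the gauge classes of Maurer--Cartan elements of $L\otimes\fm$ are in natural bijection with each of the two sets
\begin{equation}\label{eq:MC}
H^1\big(M,\exp(\fn\otimes\fm)\big)\qquad\text{and}\qquad
\Big\{v\in H^1(L)\otimes\fm\ \Big|\ \sum_{i\geq2}\frac1{i!}\,\ell_i(v,\dots,v)=0\Big\}.
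\end{equation}
Since $\exp(\fn)$ has no nontrivial global sections, the first set is the fiber of $\cM(B)\to\cM(\CC)$ over the split point.

\begin{corollary}
For every $d\geq2$, there is a retract over a projective threefold with the following properties.
\begin{enumerate}
\item[(i)] The space $H^1(L)=H^1(M,\fn_1)$ is spanned by a single nonzero class $e$.
\item[(ii)] The class $e$ lifts to $\cM_{d-1}(\CC)$ but not to $\cM_d(\CC)$, and every supermanifold with this retract is split.
\item[(iii)] In every minimal model of $L$, we have $\ell_i(e,\dots,e)=0$ for $i<d$ and $\ell_d(e,\dots,e)\neq0$.
\end{enumerate}
If $d\geq3$, the dg Lie algebra $L$ is not formal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $A=\CC[z]/(z^d)$, with $z$ of weight one. Then $\cM_j$ is the affine line for $1\leq j<d$, and it is $\Spec A$ for $j\geq d$. This gives (ii). It also gives (i), because $H^1(L)$ is the tangent space of $\cM$ at the split point. By \eqref{eq:MC}, the components of $\sum_i z^i\ell_i(e,\dots,e)/i!$ generate an ideal of colength $d$ in $\CC[[z]]$, which proves (iii). A formal dg Lie algebra has a minimal model with $\ell_i=0$ for all $i\geq3$, so the last assertion follows from (iii).
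\end{proof}

\subsubsection{Completion of first-order data}

Finally, we ask which classes in $H^1(M,\fn_1)$ are the leading terms of actual supermanifolds. By Proposition~\ref{prop:represent} and Chevalley's theorem, if $H^0(M,\fn)=0$ they form a constructible set which contains $0$ and is stable under scaling. There is no further restriction.

\begin{corollary}
Let $\Sigma\subset\CC^p$ be a constructible set which contains $0$ and is stable under $\CC^\times$. There is a retract over a projective threefold, with $H^0(M,\fn)=0$ and $H^1(M,\fn_1)\cong\CC^p$, such that the image of $\cM(\CC)\to H^1(M,\fn_1)$ is $\Sigma$.
\end{corollary}

\begin{proof}
Let $z_1,\dots,z_p$ be the coordinates of $\CC^p$, of weight one. Write $\Sigma\setminus\{0\}$ as a finite union of sets $\Sigma_\alpha\cap\{f_\alpha\neq0\}$, where $\Sigma_\alpha$ is a closed cone and $f_\alpha$ is homogeneous of degree $d_\alpha>0$. Introduce variables $w_{\alpha i}$ of weight two, and consider the closed subsets
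$$
X_\alpha=\big\{(z,w)\ \big|\ z\in\Sigma_\alpha,\quad f_\alpha(z)\,w_{\alpha i}=z_i^{d_\alpha+2}\ \text{ for }1\leq i\leq p\big\}.
$$
The projection of $X_\alpha$ to $\CC^p$ is $\{0\}\cup(\Sigma_\alpha\cap\{f_\alpha\neq0\})$. Let $I$ be the product of $(z_1,\dots,z_p)$ and the ideals of the sets $X_\alpha$, multiplied once more by $(z_1,\dots,z_p)$. Then $I$ is weighted homogeneous and has no nonzero element of weight less than two. For $A=\CC[z,w]/I$, we therefore have $A^{(1)}=\CC[z]$, and the image of $\Spec A\to\Spec A^{(1)}$ on closed points is $\Sigma$. The assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Projective approximation of classifying stacks}\label{sec:approx}

In this appendix we prove Theorem~A. Let $K=K_0\ltimes U$ with $K_0=H\times\Gm$ be as in its statement, and let $\fu$ be the Lie algebra of $U$. Weights refer to the factor $\Gm$ of $K_0$.

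\subsection{A projective quotient}

Choose an integer $r\geq1$ which bounds the weights of $\fu$. Let $Q=\CC\oplus Q_+$ be the quotient of the universal enveloping algebra of $\fu$ by the span of the elements of weight greater than $r$, and let $\varepsilon:Q\to\CC$ be the augmentation. We have $\fu\subset Q_+$ and $U\subset1+Q_+$. The group $K$ acts linearly on $Q$, with $U$ acting by left multiplication and $K_0$ by algebra automorphisms, and $\varepsilon$ is invariant.

Choose a $K_0$-stable complement $\fc$ of $\fu$ in $Q_+$. The map
\begin{equation}\label{eq:slice}
\fu\times\fc\to1+Q_+,\qquad(v,c)\mapsto\exp(v)(1+c),
\end{equation}
is an isomorphism of varieties. Indeed, its component of weight $j$ is $v_j+c_j$ plus a polynomial in the components of $v$ and $c$ of smaller weight.

Let $D$ be the regular representation of $H$, on which $\Gm$ acts with weight one and $U$ acts trivially. Set
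$$
W=Q^{\oplus4}\oplus D^{\oplus4},\qquad K'=K\times S,
$$
where $S$ is a second copy of $\Gm$, acting on $W$ by scalars. We write the points of $W$ as $(q_1,\dots,q_4,y)$ with $y\in D^{\oplus4}$. Let $W_i$ be the open set where $\varepsilon(q_i)\neq0$, and let $W^\circ=\bigcup_iW_i$. Let $W^f\subset W^\circ$ be the open set where $y$ is nonzero and is not an eigenvector of any nontrivial element of $H$. No nontrivial element of $H$ acts on $D$ by a scalar. Hence the excluded values of $y$ form a closed subset of codimension at least $4$, and
\begin{equation}\label{eq:codim}
\operatorname{codim}_W(W\setminus W^f)\geq4 .
\end{equation}
We extend every $K$-module to $K'$ by letting $S$ act trivially.

\begin{lemma}\label{lem:quotient}
There is an irreducible projective variety $Z$ of dimension at least $4$, with a smooth open subset $Z^f$, such that:
\begin{enumerate}
\item[(i)] $Z\setminus Z^f$ has codimension at least $4$;
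\item[(ii)] $W^f$ is a principal $K'$-bundle over $Z^f$;
\item[(iii)] for every nonzero $K$-module $V$, the associated vector bundle on $Z^f$ extends to a coherent sheaf $\cF_V$ on $Z$ whose depth is $\dim Z$ at every closed point.
\end{enumerate}
\end{lemma}

\begin{proof}
We first divide by the normal subgroup $U\times S$ of $K'$. Let $X_i\subset W_i$ be defined by the condition $q_i\in1+\fc$. By \eqref{eq:slice}, the action map $(U\times S)\times X_i\to W_i$ is an isomorphism. Thus the $X_i$ glue to a smooth variety $X$ with a $K_0$-action, and $W^\circ\to X$ is a principal $(U\times S)$-bundle. The functions $\varepsilon(q_i)$ define a $K_0$-invariant affine morphism $X\to\PP^3$. The preimage of the $i$-th standard chart is $X_i$, which is the product of that chart and a $K_0$-module with positive weights containing $D^{\oplus4}$ as a summand.

It follows that $X$ is the relative spectrum of a sheaf $\cS$ of graded algebras on $\PP^3$, which is locally a polynomial algebra on finitely many generators of positive degree. Let
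$$
Z=\Proj_{\PP^3}(\cS^H).
$$
This is an irreducible projective variety of dimension $\dim X-1\geq6$. If $X^s$ denotes the complement of the $\Gm$-fixed locus in $X$, the natural map $\pi:X^s\to Z$ is a geometric quotient by $K_0$, with fibers of dimension one.

We need a local description of $\pi$. Let $h$ be a homogeneous section of $\cS^H$ of degree $d>0$ over an affine open subset of $\PP^3$. The variety $\{h=1\}$ is smooth, because the action map $\Gm\times\{h=1\}\to\{h\neq0\}$ is \'etale. The corresponding affine open subset of $Z$ is the finite quotient
\begin{equation}\label{eq:chart}
\{h=1\}/(H\times\mu_d),
\end{equation}
and these subsets cover $Z$.

Let $X^f\subset X^s$ be the image of $W^f$, and let $Z^f=\pi(X^f)$. The set $X^f$ is $K_0$-stable and its complement has codimension at least $4$, which gives (i). The group $K'$ acts freely on $W^f$. Indeed, for an element fixing a point of $W^f$, the functions $\varepsilon(q_i)$ show that its $S$-component is trivial. The condition on $y$ then shows that its $K_0$-component is trivial, and $U$ acts freely on $W^\circ$. Consequently, the finite groups in \eqref{eq:chart} act freely over $Z^f$. Hence $Z^f$ is smooth, and (ii) holds.

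A $K$-module $V$ descends to a $K_0$-equivariant vector bundle $V_X$ on $X$. Put $\cF_V=(\pi_*(V_X|_{X^s}))^{K_0}$. Its restriction to $Z^f$ is the vector bundle associated with $V$. On the chart \eqref{eq:chart}, it is the sheaf of invariants in the direct image of a vector bundle on the smooth variety $\{h=1\}$. Finite direct images preserve depth, and the invariants form a direct summand. This proves (iii).
\end{proof}

\subsection{Cohomology of the quotient}

By Lemma~\ref{lem:quotient}, $W^f/S\to Z^f$ is a principal $K$-bundle.

\begin{lemma}\label{lem:cohomology}
For every $K$-module $V$ and every $i\leq2$, the maps
$$
H^i(K,V)\xrightarrow{\ \chi^i\ }H^i(Z^f,\cF_V)\longleftarrow H^i(Z,\cF_V)
$$
are bijective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quotient}(i) and (iii), the local cohomology of $\cF_V$ along $Z\setminus Z^f$ vanishes in degrees less than $4$. This proves the assertion for the restriction map.

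In the same way, \eqref{eq:codim} gives $H^0(W^f,\cO)=\CC[W]$ and $H^1(W^f,\cO)=H^2(W^f,\cO)=0$. The descent spectral sequence
$$
H^p\big(K',H^q(W^f,\cO)\otimes V\big)\Longrightarrow H^{p+q}(Z^f,\cF_V)
$$
therefore has a bijective edge map $H^i(K',\CC[W]\otimes V)\to H^i(Z^f,\cF_V)$ for $i\leq2$. The group $S$ is linearly reductive and $\CC[W]^S=\CC$, so the inclusion of the constants induces an isomorphism $H^i(K,V)\cong H^i(K',\CC[W]\otimes V)$. The composition of these two isomorphisms is $\chi^i$.
\end{proof}

\subsection{Hypersurface sections}

We use the following vanishing theorem of Serre \cite{FAC}: if a coherent sheaf $\cF$ on a projective variety has depth at least $e$ at every closed point, then
\begin{equation}\label{eq:Serre}
H^i(\cF(-d))=0\qquad\text{for }i<e\text{ and }d\gg0 .
\end{equation}

\begin{proof}[Proof of Theorem~A]
We may assume that the modules in $\cV$ are nonzero. Embed $Z$ in a projective space, and cut it successively by general hypersurfaces of large degree. By Bertini's theorem and Lemma~\ref{lem:quotient}(i), we obtain irreducible subvarieties
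$$
Z\supset\cdots\supset Y'\supset Y,
$$
where $Y'$ is a smooth threefold contained in $Z^f$, and $Y$ is a smooth surface. We equip $Y$ with the restriction of the principal $K$-bundle.

Let $Z_1\supset Z_2$ be two consecutive members of this chain, with $\dim Z_1=e\geq3$, and let $d$ be the degree of the hypersurface. By induction, $\cF_V|_{Z_1}$ has depth $e$ at every closed point. Hence the sequence
$$
0\to\cF_V|_{Z_1}(-d)\to\cF_V|_{Z_1}\to\cF_V|_{Z_2}\to0
$$
is exact, and $\cF_V|_{Z_2}$ has depth $e-1$. Since $\cV$ is finite, we can take $d$ so large that \eqref{eq:Serre} applies to all $V\in\cV$. The restriction from $Z_1$ to $Z_2$ is then bijective on $H^0$ and $H^1$, and injective on $H^2$. The same therefore holds for the restriction from $Z$ to $Y$. This restriction factors through $Z^f$, so Lemma~\ref{lem:cohomology} gives assertion (i).

For assertion (ii), let $d$ be the degree of the last hypersurface, and let $\cB=V_{Y'}\otimes\det T_{Y'}$. On the surface $Y$ we have $T_Y\cong\Omega^1_Y\otimes\det T_Y$, and $\det T_Y=(\det T_{Y'})(-d)|_Y$ by adjunction. The conormal sequence thus yields the exact sequence
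$$
0\to\cB(-2d)|_Y\to(\Omega^1_{Y'}\otimes\cB)(-d)|_Y\to T_Y\otimes V_Y\to0 .
$$
For any fixed vector bundle $\cB'$ on the smooth threefold $Y'$ and any $l\geq1$, the sequence
$$
0\to\cB'(-(l+1)d)\to\cB'(-ld)\to\cB'(-ld)|_Y\to0
$$
and \eqref{eq:Serre} show that $H^0$ and $H^1$ of $\cB'(-ld)|_Y$ vanish for $d\gg0$. We apply this to $(\cB',l)=(\cB,2)$ and to $(\cB',l)=(\Omega^1_{Y'}\otimes\cB,1)$, for each $V\in\cV$. It follows that $H^0(Y,T_Y\otimes V_Y)=0$ when $d$ is large enough.
\end{proof}

\end{document}
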